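\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\eps}{\varepsilon}
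\newcommand{\qsr}{quasi-semiregular}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Quasi-semiregular elements in finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation of prime order is quasi-semiregular when it fixes exactly one point. Giudici, Morgan and Praeger reduced the study of primitive groups containing such elements to the affine and almost simple cases, and dealt with alternating and sporadic socles. For simple groups of Lie type, Malle has treated the primes with abelian Sylow subgroups, and unipotent elements in most types.

We settle all the remaining cases for socles of Lie type, including non-abelian Sylow subgroups in cross characteristic and outer automorphisms. We deduce a criterion for the existence of a quasi-semiregular element of given prime order in any non-affine primitive group, and we list all primitive groups in which an involution fixes exactly one point.
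\end{abstract}

\section{Introduction}

All groups in this paper are finite, apart from algebraic groups. A nonidentity permutation $x$ is called \emph{\qsr} if it has exactly one fixed point and all its other cycles have length $|x|$. This property passes to nonidentity powers of $x$, so existence questions concern elements of prime order.

\medskip
\noindent{\bf 1.1 Permutations with one fixed point.}\quad
Giudici, Morgan and Praeger \cite{GMP}, motivated by questions on vertex-transitive graphs, asked which primitive groups have {\qsr} elements. They proved that such a group has O'Nan--Scott type HA, AS, PA, SD or CD, and gave criteria for the maximal groups of the last three types \cite[Theorem 1.1]{GMP}. They also found all almost simple examples with alternating or sporadic socle \cite[Theorems 1.4 and 1.5]{GMP}. The groups of Lie type were deferred to a sequel, which we have not seen. Much earlier, Holt \cite{Holt} had studied transitive groups in which an involution fixes exactly one point, assuming that the involution is central in a Sylow $2$-subgroup.

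\medskip
\noindent{\bf 1.2 Subnormalisers.}\quad
The \emph{subnormaliser} $\Sub_G(x)$ of $x\in G$ is generated by the $g\in G$ for which $\la x\ra$ is subnormal in $\la x,g\ra$. If $G$ is transitive and $x\in G_\alpha$ has prime order, then $x$ is {\qsr} precisely when $\Sub_G(x)\le G_\alpha$ \cite[Theorem 3.3]{GMP}. So this one subgroup describes all the actions, primitive or not, in which $x$ is {\qsr}.

The closest work to ours is that of Malle. In \cite{Malle1} he determined the subnormalisers of unipotent elements in most types of groups of Lie type, and also treated the Suzuki and Ree groups. In \cite{Malle2} he determined the subnormalisers of $p$-elements in all quasisimple groups with abelian Sylow $p$-subgroups, leaving the non-abelian case open. The semisimple $p$-elements lying in a unique Sylow $p$-subgroup are classified in \cite{Malle1,MSF}.

\medskip
\noindent{\bf 1.3 Quasi-semiregular elements in groups of Lie type.}\quad
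Let $T$ be a simple group of Lie type over $\mathbb F_q$, of characteristic $r$; we include ${}^2F_4(2)'$. Let $x\in\Aut(T)$ have prime order $p$, and put
\[
X=\la T,x\ra,\qquad S=\Sub_X(x).
\]
We regard $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. For $\PSL_2(4)\cong\PSL_2(5)$, $\PSL_2(7)\cong\PSL_3(2)$ and $\PSU_4(2)\cong\PSp_4(3)$ we use the name with $r=p$ if there is one. A classical group has natural module $V$ of dimension $n$, where $n\ge2,3,4,7$ in the linear, unitary, symplectic and orthogonal cases respectively, and $q$ is odd if $T=\Omega_n(q)$ with $n$ odd. We write $I(W)$ for the isometry group of a space $W$, so $I(W)=\GL(W)$ in the linear case.

Consider the condition
\begin{equation}\tag{$*$}\label{star}
x\in T,\quad p\notin\{2,r\},\quad\text{and the Sylow $p$-subgroups of $T$ are abelian.}
\end{equation}
Under \eqref{star} we have $S=\la C_T(x),N_T(P)\ra$ for a Sylow $p$-subgroup $P$ containing $x$, and this group is known by \cite{Malle1,Malle2}. Our main theorem determines $S$ in every other case.

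\begin{thm}\label{thm:main}
Suppose that \eqref{star} does not hold. Then $S\ne X$ if and only if $T$ and $x$ are as in a row of Table~\ref{tab:cross} (for $p\ne r$) or Table~\ref{tab:def} (for $p=r$), and then $S$ is the group given there.

In particular, let $T\le G\le\Aut(T)$ and $x\in H<G$ with $G=TH$. Then $x$ is {\qsr} on the set $[G:H]$ of right cosets of $H$ if and only if $(T,x)$ occurs in one of the tables and $H$ contains the corresponding group $S$.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
row & $T$ & $p$ & conditions on $x$ & $S$\\ \hline
1 & classical, not as in row 2 & odd & $W\ne0$, \ $p\nmid|I(W)|$ & stabiliser of $W$ and $[V,x]$\\
2 & $\Sp_n(q)$, $q$ even & odd & $p\nmid|\Sp(W)|$ & $\Sp(W)\times\Or([V,x])$\\
3 & $\Sp_n(2)$ & $3$ & $\dim W=2$ & $\Or^\eps_n(2)$, \ $\eps=(-1)^{n/2}$\\
4 & $G_2(q)$, $q\equiv\eps\pmod 3$ & $3$ & $x\in T$, \ $C_T(x)=\SL_3^\eps(q)$ & $\SL_3^\eps(q).2$\\
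5 & any & $p\nmid|T|$ & field automorphism & $C_X(x)$\\
6 & $\PSL_2(8)$ & $3$ & $x\notin T$ & $9{:}6$\\
7 & ${}^2B_2(32)$ & $5$ & $x\notin T$ & $25{:}20$
\end{tabular}
\caption{The case $p\ne r$ of Theorem~\ref{thm:main}. In rows 1--3, $x$ is induced by an isometry of order $p$ with fixed space $W$. In rows 2 and 3 the orthogonal group belongs to an $x$-invariant quadratic form, and row 2 allows $W=0$.}
\label{tab:cross}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
row & $T$ & class or Jordan type of $x$ & $J$\\ \hline
1 & Lie rank one & any & $\emptyset$\\
2 & Lie rank at least two & regular & $\emptyset$\\
3 & $\PSU_n(q)$, $n\ge5$ odd & $(n-1,1)$ & $\emptyset$\\
4 & $\PSU_n(q)$, $n\ge5$ odd & $(a,b)$ with $a,b\ge2$ & $\{1,\dots,\ell-1\}$\\
5 & $\PSp_n(q)$ & $(a,b)$ with $a,b$ even, $\theta$ anisotropic & $\{1,\dots,\ell-1\}$\\
6 & $\POm^-_n(q)$ & $(a,b)$ with $a,b\ge3$ odd & $\{1,\dots,\ell-1\}$\\
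7 & $\PSU_n(q)$, $n$ even & $(n-1,1)$ & $\{\ell\}$\\
8 & $\Omega_n(q)$, $n$ odd & $(n-2,1,1)$, $\psi$ anisotropic & $\{\ell\}$\\
9 & $G_2(q)$, $p\ge5$ & $|C_T(x)|=3q^4$ & short simple root\\
10 & $F_4(q)$ & subregular class $x_{24}$ of \cite{Shoji} & short simple roots\\
11 & ${}^3D_4(q)$, ${}^2E_6(q)$ & subregular & long simple roots
\end{tabular}
\caption{The case $p=r$ of Theorem~\ref{thm:main}. Here $x\in T$ has order $p$, the prime $p$ is odd except possibly in row 1, and $S$ is a parabolic subgroup whose Levi factor has simple roots $J$. The Witt index of $V$ is $\ell$, and the forms $\theta$ and $\psi$ are defined in Section~\ref{sec:unip}.}
\label{tab:def}
\end{table}

The main new content is the completeness of Table~\ref{tab:cross} and the treatment of outer automorphisms. Some of its rows are familiar: the subgroup $\la x\ra$ in row 4 is strongly closed (see \cite{FF}), and rows 5--7 come from strongly $p$-embedded subgroups. Much of Table~\ref{tab:def} is due to Malle \cite[Section 3]{Malle1}, and we claim no novelty where Section~\ref{sec:unip} overlaps with his work.

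Together with \cite{GMP,Malle2}, Theorem~\ref{thm:main} decides which elements of prime order are {\qsr} in any almost simple primitive group. It also lets us remove the maximality assumptions from \cite[Theorem 1.1]{GMP}. If $G$ has type AS or PA, we write its socle as $T^k$ acting on $\Delta^k$, with $k\ge1$ and $T$ any non-abelian simple group.

\begin{thm}\label{thm:prim}
Let $G$ be a primitive group with non-abelian socle $N$, let $\alpha$ be a point and let $p$ be a prime. Then $G$ has a {\qsr} element of order $p$ if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $G$ has type AS or PA, and some element of $T$ of order $p$ is {\qsr} on $\Delta$;
\item $p=2$, $N=\Alt(n)^k$ acts on $\{1,\dots,n\}^k$ with $n\equiv3\pmod4$, and $G$ contains an element of $\Sym(n)^k$ all of whose entries are odd;
\item $p\nmid|N|$, and $C_N(x)\le N_\alpha$ for some $x\in G_\alpha$ of order $p$.
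\end{enumerate}
\end{thm}

Thus, apart from (b), the answer for a prime dividing $|N|$ depends only on the action of the socle. For $p=2$ we obtain a short list.

\begin{cor}\label{cor:inv}
A primitive group $G$ contains an involution with exactly one fixed point if and only if one of the following holds:
\begin{enumerate}[(1)]
\item $G$ is affine of odd degree and the stabiliser of the zero vector contains $-1$;
\item $\soc(G)=T^k$ acts on $\Delta^k$, where $T$ is a simple group $\PSL_2(2^f)$, $\PSU_3(2^f)$ or ${}^2B_2(2^f)$, and $\Delta$ is the set of its Sylow $2$-subgroups;
\item $\soc(G)=\Alt(n)^k$ acts on $\{1,\dots,n\}^k$ with $n\ge5$ odd, and either $n\equiv1\pmod4$ or $G$ contains an element of $\Sym(n)^k$ all of whose entries are odd.
\end{enumerate}
\end{cor}

Unlike \cite{Holt}, we do not assume that the involution is $2$-central, but we do use the Classification of the Finite Simple Groups. Our proofs also quote results on maximal subgroups; they involve no new computer calculations. The main device is to generate two opposite unipotent radicals by the fixed points of commuting conjugates of $x$. This is in the spirit of the generation theorems of Seitz \cite{Seitz}; see also \cite[Section 7.3]{GLS3}. We leave the following question open.

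\begin{problem}
Determine the {\qsr} elements of composite order in the almost simple primitive groups.
\end{problem}

\section{Preliminaries}

Let $x$ be an element of prime order $p$ in a group $G$. If $Q$ is a $p$-subgroup containing $x$, then $\la x\ra$ is subnormal in $N_G(Q)$, so
\[
N_G(Q)\le\Sub_G(x),\qquad\text{and in particular}\qquad C_G(x)\le\Sub_G(x).
\]
Moreover, $\Sub_G(x)$ is generated by the normalisers of the Sylow $p$-subgroups containing $x$ \cite[Proposition 2.6]{Malle1}. We use these facts without comment. The first two parts of the next lemma are essentially \cite[Theorem 3.3]{GMP} and \cite[Corollary 2.10]{Malle1}.

\begin{lem}\label{lem:basic}
Let $x\in G$ have prime order $p$, and put $S=\Sub_G(x)$.
\begin{enumerate}[(1)]
\item If $x\in H\le G$, then $x$ fixes exactly one point of $[G:H]$ if and only if $S\le H$.
\item If $x^g\in S$, then $g\in S$, and hence $\Sub_G(x^g)=S$.
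\item If $x\in K\unlhd G$ and $x^K=x^G$, then $S=\Sub_K(x)C_G(x)$ and $S\cap K=\Sub_K(x)$.
\item Suppose that $x$ normalises a quasisimple subgroup $L$ and induces $\bar x$ on $\bar L=L/Z(L)$. If $\bar x=1$, or if the subnormaliser of $\bar x$ in $\la\bar L,\bar x\ra$ contains $\bar L$, then $L\le S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $x$ fixes only the coset $H$, then $|G:H|\equiv1\pmod p$. So each Sylow $p$-subgroup containing $x$ has this coset as its unique fixed point, and its normaliser lies in $H$. Conversely, let $S\le H$ and $x\in H^g$, and let $P$ be a Sylow $p$-subgroup of $G$ containing $x$. Then $x\in P^{hg}$ for some $h\in H$. Hence $P^{hg}\le H$, so $P^{hg}=P^{h'}$ with $h'\in H$. As $N_G(P)\le H$, we get $g\in H$.

(2) The element $x$ fixes the coset $Sg^{-1}$. Apply (1).

(3) We have $G=KC_G(x)$, and $H=\Sub_K(x)C_G(x)$ is a subgroup of $S$ with $H\cap K=\Sub_K(x)$. Since $K$ is transitive on $[G:H]$, part (1), applied to $K$ and then to $G$, gives $S\le H$.

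(4) If $\bar x=1$ then $x$ centralises $L$. Otherwise put $Y=L\la x\ra$ and $C=C_Y(L)$. By (1), $x$ fixes exactly one coset of $(S\cap Y)C$ in $Y$. Applying (1) in $Y/C$ gives $Y=(S\cap Y)C$. Since $[C,Y]\le Z(L)$, we have $L=Y'=(S\cap L)Z(L)$. As $L$ is perfect, $L\le S$.
\end{proof}

We return to the notation of Section 1.3, and write $T^*$ for the group of inner-diagonal automorphisms of $T$. If $x\in T^*$ and $p\ne r$, then $x^T=x^{T^*}$ \cite[Theorem 4.2.2]{GLS3}. In that case Lemma~\ref{lem:basic}(3) allows us to calculate in any group between $X$ and $T^*$.

\begin{lem}\label{lem:max}
Suppose that $p$ divides $|T|$. If $C_T(x)$ is maximal in $T$, or $C_X(x)$ is maximal in $X$, then $S=X$. The same holds if $p\ne r$, $x\in T^*$ and $C_{T^*}(x)$ is maximal in $T^*$.
\end{lem}

\begin{proof}
The first hypothesis implies the second. Let $G$ be $X$ or $T^*$, as appropriate. If $\Sub_G(x)\ne G$, then $\Sub_G(x)=C_G(x)$, so by Lemma~\ref{lem:basic}(2) the element $x$ commutes with none of its other conjugates. By the $Z_p^*$-theorem \cite[Theorem 4.1]{GR}, such an element is central modulo $O_{p'}(G)$. This is impossible, as $O_{p'}(G)=Z(G)=1$.
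\end{proof}

We write $\Omega(W)$ for $\SL(W)$, $\SU(W)$, $\Sp(W)$ or the orthogonal group $\Omega(W)$, according to the form on $W$.

\begin{lem}\label{lem:gen}
\begin{enumerate}[(1)]
\item A quasisimple group of Lie type is generated by the unipotent radicals of any two opposite proper parabolic subgroups.
\item Let $V$ be a unitary, symplectic or orthogonal space with $\Omega(V)$ quasisimple. If $V$ is spanned by non-degenerate subspaces $W_i$ which contain a common hyperbolic pair $e,f$, then the groups $\Omega(W_i)$ generate $\Omega(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group generated by the radicals is normalised by the common Levi subgroup. So it is normalised by both parabolic subgroups, and these generate the whole group.

(2) The unipotent radical $Q_e$ of the stabiliser of $\la e\ra$ is an extension of the group of transvections in $\Omega(V)$ with centre $\la e\ra$ by $\la e,f\ra^\perp$. The group $Q_e\cap\Omega(W_i)$ contains these transvections and covers $W_i\cap\la e,f\ra^\perp$. So the $\Omega(W_i)$ generate a group containing $Q_e$, and likewise $Q_f$. Now use (1).
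\end{proof}

\section{Unipotent elements}\label{sec:unip}

In this section $p=r$ and $x\in T$. If $T={}^2F_4(2)'$, we work in ${}^2F_4(2)$, using Lemma~\ref{lem:basic}(3). Let $\Pi$ be the set of simple roots of the $BN$-pair. For $K\subseteq\Pi$, let $P_K$ be the parabolic subgroup of type $K$ above a fixed Borel subgroup containing $x$.

Consider the action on the building. If $x$ fixes two chambers of a panel, then $x$ lies in the unipotent radical of the stabiliser of that panel, so it fixes all the chambers of the panel. Let $J=J(x)\subseteq\Pi$ be the set of types of such panels. If $\bar x$ is the image of $x$ in the Levi quotient of a parabolic subgroup containing $x$, then $J(\bar x)\subseteq J(x)$. The next lemma recasts arguments from \cite[Section 3]{Malle1}.

\begin{lem}\label{lem:J}
We have $S=P_J$. If $\alpha\in J$ and $\beta\in\Pi$ is joined to $\alpha$ by a simple bond, then $\beta\in J$.
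\end{lem}

\begin{proof}
The group $S$ is generated by the stabilisers of the chambers fixed by $x$. A minimal gallery between two such chambers is fixed by $x$, so they all lie in one $J$-residue. Thus $S$ is a standard parabolic subgroup inside $P_J$. It contains a parabolic subgroup of type $\{\alpha\}$ for each $\alpha\in J$, so $S=P_J$.

For the second claim we may take $x\in O_p(P_{\{\alpha\}})$. The image of $x$ in the Levi quotient of $P_{\{\alpha,\beta\}}$, which has type $A_2$, is then trivial or a transvection. So it fixes panels of both types pointwise.
\end{proof}

\begin{prop}\label{prop:unip}
Theorem~\ref{thm:main} holds if $p=r$ and $x\in T$.
\end{prop}

\begin{proof}
In rank one $J=\emptyset$, so assume that the rank is at least two.

Suppose that $p=2$. In each of the groups of type $A_2$, $B_2$, ${}^2A_3$, ${}^2A_4$, $G_2$, ${}^3D_4$ and ${}^2F_4$, every involution is conjugate into the product of the non-simple positive root subgroups. Indeed, it is conjugate into a root subgroup or, in type $B_2$, into the product of the highest long and highest short root subgroups \cite{AS,Shinoda}. So it fixes panels of both types pointwise. Applying this to the irreducible Levi quotients of rank two gives $J=\Pi$.

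Now let $p$ be odd. By \cite[Section 3]{Malle1}, for $\PSL_n(q)$, $\POm_n^+(q)$, $E_6(q)$, $E_7(q)$, $E_8(q)$, $G_2(q)$, $F_4(q)$ and ${}^3D_4(q)$ the unipotent elements with proper subnormaliser are those in rows 2 and 9--11, with $S$ as stated. Two cases remain.

\medskip
\noindent\underline{Case 1}: $T$ is unitary, symplectic, or orthogonal not of plus type.

Number $\Pi$ so that node $i$ corresponds to the totally singular $i$-spaces. By Lemma~\ref{lem:J}, $J$ contains all or none of $1,\dots,\ell-1$. By Lemma~\ref{lem:basic}(1), $i\notin J$ if and only if $x$ fixes exactly one totally singular $i$-space. So it suffices to consider $i=1$ and $i=\ell$.

Lift $x$ to a unipotent isometry and put $\nu=(x-1)(x+1)^{-1}$. This map is nilpotent and skew-adjoint, and has the same Jordan type and invariant subspaces as $x$. There is a grading $V=\bigoplus_{i\in\mathbb Z}V_i$ such that $V_i\nu\subseteq V_{i+2}$, the map $\nu^i:V_{-i}\to V_i$ is bijective for $i>0$, and $V_i\perp V_j$ unless $i+j=0$; see \cite[Chapter IV]{SS}. The dimensions of $V_0$ and $V_{-1}$ are the numbers of Jordan blocks of odd and of even size. Let $\theta$ be the form $(v,w\nu)$ on $V_{-1}$. It is non-degenerate, and it is skew-Hermitian, symmetric or alternating according as $T$ is unitary, symplectic or orthogonal. Let $\psi$ be the non-degenerate form induced on $\ker\nu/(\ker\nu\cap\im\nu)$; its dimension is the number of blocks of size one. We call a form $f$ \emph{anisotropic} if $f(v,v)\ne0$ for all $v\ne0$.

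The fixed singular $1$-spaces are those in $\ker\nu$. The radical of $\ker\nu$ is $\ker\nu\cap\im\nu$, which is non-zero. Hence $1\notin J$ if and only if exactly one block has size greater than one and $\psi$ is anisotropic. This gives the regular elements and rows 3, 7 and 8.

We claim that $\ell\notin J$ if and only if both $V_0$ and $\theta$ are anisotropic. Put $M=\bigoplus_{i>0}V_i$, an invariant totally singular subspace. Suppose that both forms are anisotropic, and that $L\not\subseteq M$ is invariant and totally singular. Applying a power of $\nu$ to a vector of $L\setminus M$, we find $v\in L$ whose lowest non-zero component has degree $0$ or $-1$. Then $(v,v)\ne0$ or $(v,v\nu)\ne0$ respectively, a contradiction. So $M$ is the only invariant maximal totally singular subspace.

For the converse, note that each invariant totally singular subspace lies in an invariant maximal one. So it is enough to find two that are not perpendicular. If $V_0$ is isotropic, take $M+\la e\ra$ and $M+\la f\ra$ for a hyperbolic pair $e,f\in V_0$. If $0\ne v\in V_{-1}$ and $\theta(v,v)=0$, take $M$ and $\la v\ra+(M\cap v^\perp)$. This proves the claim.

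In the unitary case the claim allows at most one block of each parity. In the symplectic case it allows at most two blocks, all of even size, with $\theta$ anisotropic. In the orthogonal case it allows at most two blocks, all of odd size; then $V_0$ is automatically anisotropic, as $V$ is not of plus type. This gives the regular elements and rows 3--6. Comparing the two lists yields $J$.

\medskip
\noindent\underline{Case 2}: $T={}^2E_6(q)$.

Let $F$ be the Frobenius map, and use the Bourbaki numbering of $E_6$. The long nodes of $\Pi$ are $\alpha_2$ and $\alpha_4$, and the short ones are $\beta=\{\alpha_3,\alpha_5\}$ and $\beta'=\{\alpha_1,\alpha_6\}$. We have $J=\emptyset$ precisely when $x$ is regular \cite[Theorem 3.2]{Malle1}. If $\beta\in J$, then Case 1 applied to a Levi quotient of type ${}^2D_4$ gives $\alpha_4\in J$, so $J=\Pi$. It remains to show that a non-regular $x$ has $\beta\notin J$ if and only if it is subregular, that is, has centraliser of dimension $8$ in the algebraic group. Elements of $O_p(P_{\{\beta\}})$ have centralisers of dimension at least $10$, the dimension of the Levi factor. This proves one direction.

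Suppose that $J=\{\alpha_2,\alpha_4\}$. We may take $x\in\mathbf Q$, where $\mathbf P=\mathbf Q\mathbf L$ is the algebraic parabolic subgroup of type $\{\alpha_4\}$. Let $\mathbf Q_2$ be the product of the root subgroups of level at least two. Then $\mathbf Q/\mathbf Q_2$ is a sum of five $\mathbf L$-modules with lowest weights $\alpha_i$ for $i\ne4$. They have dimension $1$ for $i=1,6$ and dimension $2$ for $i=2,3,5$. Let $v_i$ be the components of $x$. For $i=2,3,5$, a non-zero $v_i$ determines a point $z_i$ on the projective line of Borel subgroups of $\mathbf P$, namely the one for which the $\alpha_i$-coordinate of $x$ vanishes.

As $\beta,\beta'\notin J$, the components $v_1,v_3,v_5,v_6$ are non-zero and $z_5=F(z_3)\ne z_3$. If $v_2=0$, then $x\in O_p(P_J)$. The $\alpha_3$-coordinates of the conjugates of $x$ under the subgroup $\SL_3(q)$ of $P_J$ are then the values of an $\mathbb F_q$-linear map $\mathbb F_q^3\to\mathbb F_{q^2}$ on the non-zero vectors. One of these values is zero, contradicting $\beta\notin J$. So $v_2\ne0$. Since $F$ fixes $z_2$ and interchanges $z_3$ and $z_5$, the three points are distinct.

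Now $\PGL_2$ is $3$-transitive on the line and $Z(\mathbf L)$ scales the five summands independently. Hence $x\mathbf Q_2$ lies in the dense $\mathbf L$-orbit on $\mathbf Q/\mathbf Q_2$, so $x\in u\mathbf Q_2$ for a Richardson element $u$ of $\mathbf P$. The centraliser of $u$ has dimension $\dim\mathbf L=8=\dim\mathbf Q/\mathbf Q_2$. The $\mathbf Q$-class of $u$ is closed, lies in $u\mathbf Q_2$ and has dimension at least $\dim\mathbf Q_2$, so it equals $u\mathbf Q_2$. Thus $x$ is conjugate to $u$ and is subregular.
\end{proof}

\section{Field and graph automorphisms}

An element of prime order in $\Aut(T)\setminus T^*$ is a field, graph-field or graph automorphism. We use these terms as in \cite[Sections 2.5 and 4.9]{GLS3}. We may replace $\la x\ra$ by any $\Aut(T)$-conjugate.

\begin{prop}\label{prop:outdef}
If $p=r$ and $x\notin T$, then $S=X$.
\end{prop}

\begin{proof}
The group $S$ contains every $p$-subgroup normalised by $x$. By Lemma~\ref{lem:gen}(1), it suffices to show that $x$ normalises two opposite proper parabolic subgroups. The standard field, graph-field and graph automorphisms normalise two opposite Borel subgroups. Since $p\nmid|T^*:T|$, there are only two further possibilities, by \cite[Propositions 4.9.1 and 4.9.2]{GLS3} and \cite[Sections 7, 8 and 19]{AS}.

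In the first, $x=\gamma z$, where $\gamma$ is the standard graph automorphism and $z$ is a long root element of $C_T(\gamma)$. Here either $p=2$ and $T$ is $E_6^\pm(q)$ or $\PSL_n^\pm(q)$ with $n\ge4$ even, or $p=3$ and $T$ is $\POm_8^+(q)$ or ${}^3D_4(q)$. Conjugating in $C_T(\gamma)$, we may put $z$ in the root subgroup of a simple root $\alpha$ fixed by $\gamma$. Then $x$ normalises the standard parabolic subgroup of type $\{\alpha\}$ and its opposite. These are proper, since $T$ has rank at least two.

In the second, $p=2$ and $x\in\Or_n^\pm(q)\setminus\Omega_n^\pm(q)$ has type $b_l$. If $l=1$, then $x$ fixes a hyperbolic pair. If $l\ge3$, then $x$ acts as an involution of type $a_2$ on a non-degenerate $4$-space, and stabilises two complementary totally singular $2$-spaces in it. Either way we obtain the required parabolic subgroups.
\end{proof}

\begin{prop}\label{prop:field}
Theorem~\ref{thm:main} holds if $p\ne r$ and $x$ is a field or graph-field automorphism.
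\end{prop}

\begin{proof}
If $p\nmid|T|$, then $x$ is a field automorphism, $\la x\ra$ is a Sylow subgroup of $X$, and $S=C_X(x)$. So let $p$ divide $|T|$. By \cite{BGL} (see also \cite[Chapter 8]{BHR} for small ranks), $C_T(x)$ is maximal in $T$ unless $T$ is $\PSL_2(2^p)$, $\PSL_2(3^p)$ or ${}^2B_2(2^p)$. By Lemma~\ref{lem:max} we need only consider these groups. Fermat's theorem shows that $p$ divides $6$, $24$ or $20$ respectively. So $T$ is $\PSL_2(8)$, $\PSL_2(9)$ or ${}^2B_2(32)$. In $\PSL_2(9)$ the centraliser $\Sym(4)$ is again maximal. In the other two cases the Sylow $p$-normaliser of $X$ is $9{:}6$ or $25{:}20$, and it is strongly $p$-embedded \cite[Section 7.6]{GLS3}. It therefore equals $S$, by Lemma~\ref{lem:basic}(1).
\end{proof}

\begin{prop}\label{prop:triality}
If $p=3\ne r$ and $x$ is a graph automorphism, then $S=X$.
\end{prop}

\begin{proof}
Here $T$ is $\POm_8^+(q)$ or ${}^3D_4(q)$, and $C=C_T(x)$ is $G_2(q)$ or $\PGL_3^\eps(q)$, where $q\equiv\eps\pmod3$ \cite[Table 4.7.3A]{GLS3}. For $q>2$, the group $C_X(x)$ is maximal in $X$ \cite{KlO8,Kl3D4}, and Lemma~\ref{lem:max} applies.

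Let $q=2$ and suppose that $S\ne X$. Then $S\cap T$ lies in a maximal subgroup $M$ of $T$ of index prime to $3$. By \cite{ATLAS}, $M$ is $3^{1+2}{:}2\Sym(4)$ in ${}^3D_4(2)$, and is $(3\times\PSU_4(2)){:}2$ or $3^4{:}2^3.\Sym(4)$ in $\Omega_8^+(2)$. None of these has order divisible by $7$, so $C=\PGU_3(2)=3^2{:}\SL_2(3)$.

Suppose that $T={}^3D_4(2)$. The minimal normal subgroup $3^2$ of $C$ does not embed in $2\Sym(4)$, so it lies in $O_3(M)=3^{1+2}$. It then contains the centre of $O_3(M)$, which contradicts minimality.

Suppose that $T=\Omega_8^+(2)$. Then $C$ is irreducible on $V$, which is its adjoint module. The three classes of subgroups $(3\times\PSU_4(2)){:}2$ are permuted transitively by $\la x\ra$, and one of them consists of reducible groups. As $S\cap T$ is irreducible and $x$-invariant, it follows that $M=3^4{:}2^3.\Sym(4)$. Write $x=\gamma s$, where $C_T(\gamma)=G_2(2)$ and $s$ is a nonidentity element of a maximal torus $3^2$ of $G_2(2)$. This torus lies in a $\gamma$-invariant maximal torus $A=3^4$ of $T$. As $x$ normalises $A$, we have $A\le S\cap T\le M$. A Sylow $3$-subgroup $3\times(3\wr3)$ of $T$ has only one elementary abelian subgroup of order $3^4$, so $A=O_3(M)$. Thus $C$ normalises $C_A(x)=C_A(\gamma)$. This is a non-trivial subgroup of $G_2(2)$, so its fixed space on $V$ is proper and non-zero. That contradicts the irreducibility of $C$.
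\end{proof}

\section{Involutions in odd characteristic}

\begin{lem}\label{lem:invert}
Let $q$ be odd, and let $T$ be $E_6(q)$, $E_7(q)$ or a classical group other than $\PSL_2(q)$. If the involution $x$ inverts a long root subgroup $R$ of $T$, then $S=X$.
\end{lem}

In a unitary group, the long root subgroups are understood to be the groups of transvections.

\begin{proof}
Put $Q=O_r(N_T(R))$, so that $Q'=R$. There are $|Q|$ conjugates of $R$ opposite to $R$. This number is odd, so $x$ normalises one of them, say $R^-$. The group $K=\la R,R^-\ra$ is isomorphic to $\SL_2(q)$, and its central involution $z$ inverts $Q/R$.

Now $x$ acts on $K$ as conjugation by $\mathrm{diag}(1,-1)$. So for $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in K$ we have $w^x=w^{-1}$ and $x^w=xz$. This conjugate commutes with $x$, so $S$ contains $C_Q(x)$ and $C_Q(xz)$ by Lemma~\ref{lem:basic}(2). By coprime action, these groups cover the subgroups of $Q/R$ centralised and inverted by $x$. Hence they generate $Q$. In the same way $O_r(N_T(R^-))\le S$, and Lemma~\ref{lem:gen}(1) applies.
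\end{proof}

\begin{prop}\label{prop:inv}
If $p=2\ne r$, then $S=X$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:field} we may assume that $x$ is an inner-diagonal or graph automorphism. By our conventions, $T$ is not $\PSL_2(5)$ or $\PSp_4(3)$. If $T=\PSL_2(q)$, then $q\ge7$ and $C_{T^*}(x)=D_{2(q\pm1)}$ is maximal in $\PGL_2(q)$, so Lemma~\ref{lem:max} applies. For the other groups, the involutions are listed in \cite[Table 4.5.1]{GLS3}. Table~\ref{tab:inv} divides them into two columns according to the type of their centralisers.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
$T$ & $x$ inverts a long root subgroup & $C_T(x)$ is maximal in $T$\\ \hline
linear & $\GL_k\times\GL_{n-k}$, \ $\Or_n$ & $\GL_{n/2}(q^2)$, \ $\Sp_n$\\
unitary & $\GL_{n/2}(q^2)$, \ $\Or_n$ & $\GU_k\times\GU_{n-k}$, \ $\Sp_n$\\
symplectic & $\GL_{n/2}$ & $\Sp_k\times\Sp_{n-k}$, \ $\Sp_{n/2}(q^2)$, \ $\GU_{n/2}$\\
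orthogonal & $\Or_k\times\Or_{n-k}$ (both isotropic), & $\Or_1\times\Or_{n-1}$, \ $\Or_2^-\times\Or_{n-2}$,\\
 & $\GL_{n/2}$, \ $\Or_{n/2}(q^2)$ & $\GU_{n/2}$\\
exceptional & $D_5(q)$ in $E_6(q)$, \ $E_6(q)$ in $E_7(q)$ & all others
\end{tabular}
\caption{Involution centralisers for odd $q$. The field parameter is $q$ unless shown otherwise.}
\label{tab:inv}
\end{table}

For the right-hand column we use Lemma~\ref{lem:max}. The maximality of the classical entries is given by \cite[Tables 3.5.A--F]{KL} and \cite[Chapter 8]{BHR}; the latter also covers $G_2(q)$, ${}^2G_2(q)$ and ${}^3D_4(q)$. The other inner-diagonal centralisers are maximal by \cite[Table 5.1]{LSS}. The graph centralisers $F_4(q)$ and $\PSp_8(q).2$ are maximal in $E_6^\pm(q)$ by \cite{CST}.

For the middle column we check the hypothesis of Lemma~\ref{lem:invert}. In the two exceptional cases, and for $\GL_k\times\GL_{n-k}$, the element $x$ lies in a split maximal torus of $T^*$. So some root takes the value $-1$ on $x$.

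For type $\Or_n$ in a linear group, $x$ is the inverse-adjoint map of a symmetric form. For type $\Or_n$ in a unitary group, $x$ is the field involution defined by an $\mathbb F_q$-form of $V$ on which the Hermitian form is symmetric. In both cases the symmetric form has a singular vector $e\ne0$, since $n\ge3$, and $x$ inverts the transvections $v\mapsto v+\lambda(v,e)e$ in $T$.

For the remaining unitary and symplectic entries, take an eigenvector $e$ of a lift of $x$. In the unitary case we may choose the lift to be an isometry whose eigenvalues $\pm\mu$ satisfy $\mu^{q+1}=-1$. In the symplectic case we may choose it to have eigenvalues $\pm1$ and multiplier $-1$. In both cases $x$ inverts the transvections with centre $\la e\ra$.

In an orthogonal group, long root subgroups correspond to totally singular $2$-spaces $E$. A similarity with multiplier $\tau$ which stabilises $E$ inverts the root subgroup if its determinant on $E$ is $-\tau$. For $\Or_k\times\Or_{n-k}$, span $E$ by a singular vector from each eigenspace. For $\GL_{n/2}$, the eigenvalues are $\pm1$ and $\tau=-1$, and we take $E$ inside an eigenspace. For $\Or_{n/2}(q^2)$, the similarity is the scalar $\sqrt\tau\in\mathbb F_{q^2}\setminus\mathbb F_q$, and we take $E$ to be a singular $1$-space over $\mathbb F_{q^2}$.
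\end{proof}

\section{The classical groups}\label{sec:class}

In this section $T$ is classical, $p$ is odd, $p\ne r$ and $x\in T^*$. For the structure of such elements and their centralisers we refer to \cite[Chapter 3]{BG}.

\begin{lem}\label{lem:nolift}
If $x$ is not induced by an isometry of order $p$, then $S=X$.
\end{lem}

\begin{proof}
Here $T^*=\PGL_n^\eps(q)$, the prime $p$ divides $(n,q-\eps)$, and $C_{T^*}(x)$ is the image of the field extension subgroup $\GL_{n/p}^\eps(q^p).p$. This is maximal in $\PGL_n^\eps(q)$, by \cite[Tables 3.5.A and 3.5.B]{KL} and \cite[Chapter 8]{BHR}, although for a few small groups its intersection with $T$ is not maximal in $T$. Apply Lemma~\ref{lem:max}.
\end{proof}

We now regard $x$ as an isometry of order $p$. Let $b$ be the order of $q$ modulo $p$ in the linear case, the order of $-q$ in the unitary case, and the least common multiple of $2$ and the order of $q$ otherwise. Let $\Lambda$ be the subgroup of $\mathbb F_p^\times$ of order $b$. There is a non-degenerate space $B$ of dimension $b$ with an isometry $a$ whose eigenvalues are $\zeta^\lambda$ for $\lambda\in\Lambda$, where $\zeta$ is a primitive $p$th root of unity. The group $N_{I(B)}(\la a\ra)$ induces $\Lambda$ on $\la a\ra$. We can write
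\[
V=V_0\perp B_1\perp\dots\perp B_m,\qquad x=(1,a^{k_1},\dots,a^{k_m}),
\]
where the $B_i$ are copies of $B$, the order of $I(V_0)$ is prime to $p$, and the $k_i$ belong to a fixed set of representatives for the $1+(p-1)/b$ orbits of $\Lambda$ on $\mathbb F_p$. In the linear case we ignore the form and read $\perp$ as $\oplus$. Note that $V_0=0$ if $b=1$. If $m<p$, then $x\in T$ and $I(V)$ has abelian Sylow $p$-subgroups. So $m\ge p$ whenever \eqref{star} fails.

Let $I^\circ=I(V)$, except that in the orthogonal case $I^\circ$ is $\mathrm{SO}(V)$ for odd $q$ and $\Omega(V)$ for even $q$. Let $H$ be the preimage in $I^\circ$ of $\Sub_{T^*}(x)$. Let $N_0$ be generated by the permutations of the $B_i$, and by the maps which act as the same element of $N_{I(B)}(\la a\ra)$ on two of the $B_i$ and trivially on the other summands. Then $N_0\le I^\circ$, because $b$ is even in the orthogonal case. Also $N_0$ normalises the $p$-group $\la a\ra^m$, which contains $x$. Hence $N_0\le H$.

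\begin{lem}\label{lem:distinct}
Suppose that $m\ge p$, that the $k_i$ are distinct, and that $T\ne\PSL_3(4)$. Then $S=X$.
\end{lem}

\begin{proof}
We must have $b=1$ and $n=m=p$, so $T^*=\PGL_p^\eps(q)$ with $q\equiv\eps\pmod p$. The monomial subgroup $M$ lies in $\Sub_{T^*}(x)$, and it is maximal in $T^*$ by \cite{KL,BHR}. Now $x$ is conjugate to the permutation matrix of a $p$-cycle. This lies in $M$ but is not $M$-conjugate to the diagonal element $x$. By Lemma~\ref{lem:basic}(2), $\Sub_{T^*}(x)\ne M$.
\end{proof}

\begin{prop}\label{prop:class}
Suppose that $m\ge3$ and that two of the $k_i$ are equal. If $(T,x)$ is as in one of rows 1--3 of Table~\ref{tab:cross}, then $S$ is as given there. Otherwise $S=X$.
\end{prop}

\begin{proof}
We may take $k_1=k_2$. Suppose first that $V$ carries a form, $k_1=k_2=0$, and $V_0\perp B_1$ contains a hyperbolic pair. Then $H$ contains $\Omega(V_0\perp B_1\perp B_j)$ for $j=2$, and hence for all $j\ge2$. So $S=X$ by Lemma~\ref{lem:gen}(2). We exclude this situation, for every ordering of the $B_i$, from now on. In particular, at most one $k_i$ is zero in the symplectic case.

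The centraliser of $d=(a,a,a)$ in $I(B_1\perp B_2\perp B_3)$ is $\GL_3^\eta(q_1)$, for a sign $\eta$ and a power $q_1$ of $q$ with $q_1\equiv\eta\pmod p$. Let $D$ be its subgroup $\SL_3^\eta(q_1)$.

\medskip
\noindent\underline{Claim 1}: $D\le H$.

The stabiliser in $D$ of $B_1\perp B_2$ and $B_3$ centralises $x$. So $H$ contains this subgroup and its conjugates under the permutations of $B_1,B_2,B_3$. These generate $D$ if $\eta=+$. They also do so if $\eta=-$ and $q_1>2$, since they are then distinct maximal subgroups of $D$.

Suppose that $D=\SU_3(2)$, so $q=2$ and $p=3$. We find an $N_0$-conjugate $y$ of $x$ whose first three exponents have sum $0$ in $\mathbb F_3$. In the unitary case $m=n\ge5$, and among any five elements of $\mathbb F_3$ there are three with sum $0$. Otherwise $b=2$ and we may take all $k_i\in\{0,1\}$. Three equal exponents will do, and $N_0$ turns $(1,1,0)$ into $(1,-1,0)$. This leaves only $m=3$ with exponents $(0,0,1)$. That case was excluded above, because $V_0\ne0$ if $V$ is orthogonal and $m=3$.

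The restriction of $y$ to $B_1\perp B_2\perp B_3$ lies in $O_3(D)$. So $D$ normalises the $3$-group $O_3(D)\la y\ra$, and $D\le H$. This proves Claim 1.

\medskip
Put $V'=B_1\perp\dots\perp B_m$. If $V$ is symplectic and $q$ is even, then $B$ has a unique $a$-invariant quadratic form which polarises to the symplectic form. In this case let $\kappa$ be the sum of these forms on $V'$, and let $L$ be the orthogonal group $\Omega(V',\kappa)$. In all other cases put $L=\Omega(V')$.

\medskip
\noindent\underline{Claim 2}: $L\le H$.

For $\delta\in\Lambda$ and $j\ge3$, let $d_{\delta,j}$ act as $(a^\delta,a^\delta,a)$ on $B_1\perp B_2\perp B_j$. It is $N_0$-conjugate to $d$. So by Claim 1, $H$ contains every $r$-element of $I(B_1\perp B_2\perp B_j)$ which commutes with $d_{\delta,j}$.

Let $U\le B_1\perp B_2$ be a $\la d\ra$-submodule isomorphic to $B$. Over an algebraic closure, $\Hom(B_j,U)$ has a basis indexed by the pairs $(\lambda,\mu)\in\Lambda^2$, on which $d_{\delta,j}$ acts by the scalars $\zeta^{\delta\mu-\lambda}$. Each basis vector is fixed for one value of $\delta$. Therefore
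\begin{equation}\label{eq:span}
\Hom(B_j,U)=\sum_{\delta\in\Lambda}C_{\Hom(B_j,U)}(d_{\delta,j}).
\end{equation}
In the linear case take $U=B_1$. Then $H$ contains $1+\Hom(B_3,B_1)$ and its $N_0$-conjugates, and these generate $\SL(V')$.

In the other cases we can write $B_1\perp B_2=U\oplus U^-$, where both summands are totally singular (for $\kappa$, if defined) and isomorphic to $B$ as modules. If $\eta=-$, take two isotropic points of the natural module for $\GU_2(q_1)$. If $\eta=+$, then $B_i=B_i^+\oplus B_i^-$ with invariant totally singular summands, and we take $B_1^+\oplus B_2^-$ and $B_1^-\oplus B_2^+$.

Let $Q$ be the unipotent radical of the stabiliser of $U$ in $L$. Since $m\ge3$ and $L$ is not a symplectic group in characteristic two, we have
\[
Q/Q'\cong\bigoplus_{j\ge3}\Hom(B_j,U).
\]
The subgroup $Q_j=Q\cap I(B_1\perp B_2\perp B_j)$ maps onto the $j$th summand and is normalised by $d_{\delta,j}$. By coprime action and \eqref{eq:span}, the groups $C_{Q_j}(d_{\delta,j})$ generate $Q$ modulo $Q'$. So they generate $Q$, and $Q\le H$. The same holds for $U^-$, and Claim 2 follows from Lemma~\ref{lem:gen}(1).

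\medskip
If $b=1$ then $L=\Omega(V)$ and we are done. So let $b\ge2$, in which case $x\in L$. The fixed space $W$ of $x$ satisfies $p\nmid|I(W)|$ if and only if no $k_i$ is zero.

Suppose that no $k_i$ is zero, so $W=V_0$ and $[V,x]=V'$. Let $M$ be the stabiliser in $I^\circ$ of $V_0$, $V'$ and, if defined, $\kappa$. Then $L\unlhd M$, and the Frattini argument for a Sylow $p$-subgroup of $L$ containing $x$ gives $M\le H$. Conversely, $x$ acts trivially on every invariant subspace isometric to $V_0$, so $V_0$ is the only such subspace. Also $V'$ is its only invariant complement. As $x$ fixes no non-zero vector of $V'$, the form $\kappa$ is the only invariant quadratic form on $V'$ with the given polarisation. So $x$ fixes exactly one coset of $M$, and $H=M$. This gives rows 1 and 2, and gives $S=X$ if $W=0$ and $\kappa$ is not defined.

Now suppose that some $k_i$ is zero, and renumber so that $k_3=0$. Then $\Omega(V_0\perp B_3)\le H$. If $\kappa$ is defined, then $H$ contains $L$ and $\Sp(B_3)$, and hence contains the maximal subgroup $\Or(V',\kappa)$ of $\Sp(V')$. The group $\Sp(B_3)$ preserves $\kappa$ only if $q=b=2$. In that case $p=3$, $V_0=0$ and $W=B_3$. The $x$-invariant quadratic forms on $V$ then correspond to the four forms on $W$, and exactly one of those has minus type. So $\kappa$ is the only invariant form of its type, and $H=\Or(V,\kappa)$. This is row 3.

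In all remaining cases $H$ contains $\Omega(V')$ and $\Omega(V_0\perp B_3)$, and we may assume that $V_0\ne0$. In the linear case these groups generate $\SL(V)$. Otherwise $\Omega(V_0\perp B_3)$ is irreducible on $V_0\perp B_3$, so the images of $V'$ under this group span $V$. They all contain $B_1\perp B_2$, which contains a hyperbolic pair. By Lemma~\ref{lem:gen}(2), $\Omega(V)\le H$.
\end{proof}

These results prove Theorem~\ref{thm:main} for the elements of this section, since in the case omitted from Lemma~\ref{lem:distinct} we have $x\in\PSL_3(4)$ and \eqref{star} holds. We record the cases needed below.

\begin{cor}\label{cor:class}
Let $x\in T^*$ have odd prime order $p\ne r$. Then $S=X$ in each of the following cases:
\begin{enumerate}[(1)]
\item $T=\PSL_n^\eps(q)\ne\PSL_3(4)$, with $q\equiv\eps\pmod p$ and $n\ge p$;
\item $T=\POm_{2m}^+(q)$, with $q\equiv\pm1\pmod p$, $m$ even and $m\ge p$;
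\item $T=\POm_{16}^+(q)$, with $p=5$ and $q\equiv\pm2\pmod5$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:nolift} we may assume that $x$ is an isometry. In each case $V_0=0$, so rows 1--3 do not occur. In (3) we have $b=m=4$ and only two possible values for the $k_i$. So Lemma~\ref{lem:distinct} or Proposition~\ref{prop:class} applies.
\end{proof}

\section{The exceptional groups}

\begin{prop}\label{prop:exc}
Theorem~\ref{thm:main} holds if $T$ is exceptional, $x\in T^*$, $p$ is odd and $p\ne r$.
\end{prop}

\begin{proof}
As \eqref{star} fails, \cite[Theorem 4.10.2]{GLS3} and the order formulae leave the following possibilities:
\begin{itemize}
\item $p=3$;
\item $p=5$, and $T$ is $E_8(q)$, or $E_7(q)$ with $q\equiv\pm1$, or $E_6^\eps(q)$ with $q\equiv\eps\pmod5$;
\item $p=7$, and $T$ is $E_7(q)$ or $E_8(q)$ with $q\equiv\pm1\pmod7$.
\end{itemize}
The classes of elements of order $3$ and their centralisers are given in \cite[Table 4.7.3A]{GLS3}.

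The group ${}^2F_4(q)'$ has one class of elements of order $3$, so a proper $S$ would be strongly $3$-embedded. This is excluded by \cite[Theorem 7.6.1]{GLS3}.

Let $T={}^3D_4(q)$ with $q\equiv\eps\pmod3$. We use the list of maximal subgroups in \cite{Kl3D4}. There are two classes of elements of order $3$. For the first, $N_T(\la x\ra)$ is a maximal subgroup of type $A_2^\eps(q)$, and $x$ lies in a torus of order $(q^2+\eps q+1)^2$. The normaliser of this torus is a second maximal subgroup contained in $S$, so $S=T$. For the second class, $C_T(x)$ contains $\SL_2(q^3)$. The maximal subgroups involving $\PSL_2(q^3)$ are parabolic or of type $A_1(q)A_1(q^3)$. Their indices are multiples of $q^8+q^4+1$, and hence of $3$. So again $S=T$.

For the other groups write $T^*=\mathbf G^F$ with $\mathbf G$ adjoint, and put $H=\Sub_{T^*}(x)$.

\medskip
\noindent\underline{Case 1}: $q\equiv\eps\pmod p$ and $T$ is $G_2(q)$, $F_4(q)$, $E_6^\eps(q)$, $E_7(q)$ or $E_8(q)$.

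Let $\mathbf A$ be an $F$-stable maximal torus on which $F$ acts as $t\mapsto t^{\eps q}$, and put $N=N_{\mathbf G}(\mathbf A)^F$. Then $N/\mathbf A^F$ is the full Weyl group. There is an $F$-stable subsystem subgroup $\mathbf D\ge\mathbf A$ with $\mathbf D^F$ of type
\[
A_2^\eps(q),\qquad D_4(q),\qquad A_1(q)A_5^\eps(q),\qquad A_7^\eps(q),\qquad D_8(q)
\]
respectively. In each case $M=N_{\mathbf G}(\mathbf D)^F$ is maximal in $T^*$ \cite[Table 5.1]{LSS}.

Suppose that $x\in\mathbf A$. Then $N\le H$, since $N$ normalises the Sylow $p$-subgroup of $\mathbf A^F$. Unless $T=G_2(4)$, Corollary~\ref{cor:class} and Lemma~\ref{lem:basic}(4) show that $H$ contains the largest quasisimple factor of $\mathbf D^F$. In type $E_6$, the factor $A_1(q)$ is $N$-conjugate into the factor $A_5^\eps(q)$, so it too lies in $H$. Since $M\le O^{r'}(\mathbf D^F)N$, we get $M\le H$. In types $E_6$, $E_7$ and $E_8$ the group $N$ does not normalise $\mathbf D$, so $H=T^*$.

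In type $F_4$, the centraliser $C_{\mathbf G}(x)$ has root system $B_3$, $C_3$ or $A_2\tilde A_2$. Each has at least three short positive roots, and $\mathbf D$ has none. So $|C_T(x)|_r\ge q^3|C_{\mathbf D^F}(x)|_r$. As $|M:\mathbf D^F|=6$, we have $C_T(x)\not\le M$, and $H=T$.

In type $G_2$, we have $q\ge4$ and $C_T(x)$ is $\GL_2^\eps(q)$ or $\SL_3^\eps(q)$. In the first case $x$ is regular in $\mathbf D^F$, so $C_M(x)$ is soluble while $C_T(x)$ is not. Thus $H=T$ if $q\ne4$. The maximal subgroups of $G_2(4)$ of index prime to $3$ are $J_2$, $\SL_3(4).2$ and $\PSU_3(3).2$, and none has an element of order $3$ with centraliser of order $|\GL_2(4)|=180$ \cite{ATLAS}. So $H=T$ for $q=4$ as well. In the second case $M=N_T(\la x\ra)\le H$. On the $7$-dimensional Weyl module, $x$ has a fixed space of dimension $1$, whereas each element of order $3$ in $M\setminus\la x\ra$ has one of dimension $3$. Hence $x^g\in M$ implies $g\in M$, and $H=M$ by Lemma~\ref{lem:basic}(1). This is row 4.

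Every element of order $p$ in $\mathbf A$ is fixed by $F$. So by Lang's theorem, $x$ is $T^*$-conjugate into $\mathbf A$ whenever $C_{\mathbf G}(x)$ is connected. The only classes not yet covered therefore have $T=E_6^\eps(q)$ and $p=3$, and their centralisers have type $A_2^\eps(q^3).3$ or $({}^3D_4(q)\times(q^2+\eps q+1)).3$. The former is maximal in $T^*$ \cite[Table 5.1]{LSS}, so Lemma~\ref{lem:max} applies. In the latter case $x$ centralises a subgroup $\SL_2(q)$ generated by long root subgroups, so we may assume that $x\in M=\mathbf D^F$. Then $H$ contains the factor $A_1(q)$ and a maximal torus of $M$. It also contains the factor $A_5^\eps(q)$, by Corollary~\ref{cor:class} and Lemma~\ref{lem:basic}(4). So $M\le H$. A primitive prime divisor of $q^{12}-1$ divides $|C_T(x)|$ but not $|M|$, so $H=T^*$.

\medskip
\noindent\underline{Case 2}: $T=E_6^\eps(q)$, $p=3$ and $q\equiv-\eps\pmod3$.

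Here $T=T^*$. The maximal subgroup $M=F_4(q)$ has index $q^{12}(q^5-\eps)(q^9-\eps)$, which is prime to $3$. So we may assume that $x\in M$, and then $M\le H$ by Case 1. Each long root of $F_4$ is the restriction of one root of $E_6$, and each short root is the restriction of two. We saw that some short roots are trivial on $x$. Hence $|C_T(x)|_r>|C_M(x)|_r$, and $H=T$.

\medskip
\noindent\underline{Case 3}: $T=E_8(q)$, $p=5$ and $q\equiv\pm2\pmod5$.

The maximal rank subgroup $\SU_5(q^2)$ contains a Sylow $5$-subgroup of $T$. Each of its elements of order $5$ is diagonal in some orthonormal basis, so $x$ lies in a torus of order $(q^2+1)^4$. This is a Sylow $\Phi_4$-torus. All such tori are conjugate \cite[Theorem 25.11]{MT}, and the maximal subgroup $M$ of type $D_8(q)$ contains one. So we may assume that our torus lies in $M$. By Corollary~\ref{cor:class}(3) and Lemma~\ref{lem:basic}(4), we get $M\le H$. Since $5$ divides $|T:M|$, it follows that $H=T$.
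\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:prim} and Corollary~\ref{cor:inv}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p=r$, use Propositions~\ref{prop:unip} and~\ref{prop:outdef}. For $p=2\ne r$, use Proposition~\ref{prop:inv}. Let $p$ be odd and different from $r$. If $x\notin T^*$, use Propositions~\ref{prop:field} and~\ref{prop:triality}. If $x\in T^*$, use Section~\ref{sec:class} and Proposition~\ref{prop:exc}. For the last assertion, $X$ is transitive on $[G:H]$ with point-stabiliser $H\cap X\ne X$, and Lemma~\ref{lem:basic}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prim}]
Suppose first that $p\nmid|N|$, and let $x\in G_\alpha$ have order $p$. By coprime action, $C_N(x)$ is transitive on the fixed points of $x$. So $x$ is {\qsr} if and only if $C_N(x)\le N_\alpha$. This is (c).

Now let $p$ divide $|N|$. If $h$ has order $p$ and fixes exactly one point of $\Delta$, then $(h,\dots,h)$ fixes exactly one point of $\Delta^k$. In case (a) such an element lies in $N$. In case (b) we take $h$ of cycle type $1^12^{(n-1)/2}$. This is an odd permutation, so $(h,\dots,h)\in G$.

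Conversely, let $x\in G$ be {\qsr} of order $p$, so that the degree is prime to $p$. In types HS, HC, SD, CD and TW the degree is a power of the order of a simple factor of $N$. So $G$ has type AS or PA, and $G\le K\wr\Sym(k)$ for a primitive group $K$ on $\Delta$ with socle $T$. By \cite[Theorem 5.1]{GMP}, $x=(h_1,\dots,h_k)\in K^k$, where each $h_i$ is {\qsr} of order $p$. If some $h_i\in T$, then (a) holds. So assume that no $h_i$ lies in $T$.

If $T$ is of Lie type, then \eqref{star} fails for $h_1$. The elements in Table~\ref{tab:def} and in rows 1--4 of Table~\ref{tab:cross} lie in $T$, and $p$ divides $|T|$. So $(T,h_1)$ is as in row 6 or 7 of Table~\ref{tab:cross}. A point-stabiliser in $T$ therefore contains $D_{18}$ or $25{:}4$. This is the subnormaliser in $T$ of an element of order $p$, so (a) holds.

If $T$ is alternating or sporadic, then its outer automorphism group is a $2$-group, so $p=2$. By \cite[Theorems 1.4 and 1.5]{GMP}, $T=\Alt(n)$ acts naturally on $\Delta$ and $n$ is odd. Each $h_i$ is an odd permutation with $(n-1)/2$ cycles of length two. Hence $n\equiv3\pmod4$, and (b) holds.
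\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
A linear involution fixes only the zero vector precisely when the characteristic is odd and the involution is $-1$. This settles the affine case. Otherwise the socle has even order, so only parts (a) and (b) of Theorem~\ref{thm:prim} can occur. Part (b) is included in (3), so consider (a). If $T$ is of Lie type, then \eqref{star} fails because $p=2$, and the only row of the tables with $p=2$ is row 1 of Table~\ref{tab:def}. There $S$ is a Borel subgroup, which is maximal in $T$, and we obtain (2). If $T$ is alternating or sporadic, then \cite[Theorems 1.4 and 1.5]{GMP} leave only $\Alt(n)$ in its natural action with $n\equiv1\pmod4$, as in (3).
\end{proof}

\end{document}
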